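\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\PA}{\widehat{\mathcal{A}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\cof}{\text{-cof}}
\newcommand{\cp}{\mathbin{\square}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{From weak model categories to Quillen model categories in constructive mathematics}
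\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in the constructive set theory CZF, when a finitely generated weak model structure on presheaves over an Eilenberg--Zilber category of finite type extends to a Quillen model structure. This gives a constructive proof of the existence of the Joyal model structure, and of presheaf versions of the marked and complicial model structures. The main tool is a form of Smith's theorem in which the small object argument stops after $\omega$ steps, although the generators are infinite. Infinite generators are unavoidable: even classically, the Joyal model structure has no set of generating acyclic cofibrations with finite domains.
\end{abstract}

\tableofcontents

\section{Introduction and preliminaries}

\subsection{Introduction}

A Quillen model structure consists of cofibrations, fibrations and a class $\W$ of equivalences satisfying $2$-out-of-$3$, such that $(\mathrm{Cof}\cap\W,\mathrm{Fib})$ and $(\mathrm{Cof},\mathrm{Fib}\cap\W)$ are weak factorization systems. A weak model structure, in the sense of S.~Henry \cite{H}, keeps only the part of this that concerns maps from cofibrant objects to fibrant objects. Henry's main existence theorem \cite[Theorem 3.2]{H} builds weak model structures from corner-product conditions, without excluded middle or choice. It yields weak forms of the Kan--Quillen, Joyal--Lurie and Verity model structures.

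To my knowledge only the first of these has since been completed constructively to a Quillen model structure. This was done by Henry \cite{H2} and by Gambino, Sattler and Szumi\l o \cite{GSS}, and then generalized to simplicial objects in \cite{GHSS}. These proofs show that the horn inclusions generate the acyclic cofibrations, using tools particular to Kan complexes. No such explicit generators are known for the Joyal model structure (see \cite[Remark 2.14]{DS} and \cite{Ca}). The classical constructions, such as those of Cisinski \cite{Ci}, Smith \cite{Be} and Henry \cite{H3}, use a cardinality argument followed by an uncountable induction. A footnote in the introduction of \cite{H} describes the constructive Joyal model structure as out of reach, and the introduction of \cite{H2} doubts that this kind of set-theoretic argument can be made constructive.

We remove this obstacle in general.

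\begin{theorem}\label{intro}
The following hold in CZF.
\begin{enumerate}[label=(\arabic*)]
\item Let $\Acal$ be an Eilenberg--Zilber category of finite type. Consider a weak model structure on $\PA$ whose cofibrations are generated by the boundary inclusions, and whose fibrations are defined by a set of cofibrations between finite presheaves. It extends to a Quillen model structure if and only if trivial fibrations between cofibrant objects are equivalences. The extension is left proper and cofibrantly generated.
\item Simplicial sets carry a left proper, cartesian, cofibrantly generated Quillen model structure with the cofibrations of \cite{H}, whose fibrant objects are the quasi-categories.
\item The model structure in (2) has no set of generating acyclic cofibrations with finite domains.
\end{enumerate}
\end{theorem}

The proof of (1) follows the outline of Smith's theorem \cite[Theorem 1.7]{Be}, with both of its non-constructive steps replaced. First, we do not cut small subobjects out of an equivalence. We map into it from equivalences that are freely generated, and these form a set. Second, the resulting generators have infinite domains, and the small object argument for such maps normally needs inductive types beyond CZF (see \cite{Sw}). We show by a homotopical argument that $\omega$ steps already produce a fibration. Part (3), which I have not found in the classical literature either, shows that no choice of generators lets one deduce this from finiteness of the domains.

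The theorem also applies to marked and complicial sets, with one reservation. We treat thinness as structure, using presheaves on $t\Delta$ as in \cite{OR}, whereas \cite{H} takes the thin cells to form a subset. I do not obtain Quillen model structures for the subset versions.

\subsection{Overview of the paper}

Section~\ref{sec:smith} proves the recognition theorem. Its core is Proposition~\ref{omega}. Section~\ref{sec:ext} constructs the solution sets, proves part (1) as Theorem~\ref{main}, and deduces an existence theorem in the style of Cisinski. Section~\ref{sec:ex} contains the examples, with parts (2) and (3) as Theorems~\ref{joyal} and~\ref{nofinite}. Appendix~\ref{app} goes through the classical lemmas on outer horns that are used in Section~\ref{sec:ex}, so that their constructivity can be checked.

\subsection{Logical framework}

We work in CZF \cite{AR}. In particular we use function sets, quotients and recursion on $\N$, but no power sets, no $W$-types and no form of choice. A finite set is one in bijection with some $\{1,\dots,n\}$.

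We follow the conventions of \cite[\S1.3]{H}. A statement ``for all $x$ there is $y$'' asserts an operation producing $y$ from $x$. Membership in a class of maps is structure: a fibration comes with chosen lifts, and an equivalence comes with a witness. A ``set of maps'' is a family indexed by a set.

For a set of maps $J$, the $J$-fibrations are the maps with the right lifting property against $J$. The class $J\cof$ consists of the maps with the left lifting property against all $J$-fibrations. A \emph{$J$-cell complex} is an $\N$-indexed composite of pushouts of coproducts of maps in $J$. We write $\cp$ for the corner-product associated with the cartesian product of presheaves, and use the following fact \cite[Lemma B.10]{H}:
\begin{equation}\label{JT}
J_1\cp J_2\subset J_3\cof\quad\Longrightarrow\quad (J_1\cof)\cp(J_2\cof)\subset J_3\cof .
\end{equation}

\section{A recognition theorem}\label{sec:smith}

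\subsection{Generalities on presheaves and their cofibrations}

\begin{assumption}\label{EZ}
Throughout, $\Acal$ is an \emph{Eilenberg--Zilber category of finite type}. By this we mean a Reedy category with the two properties below. Its direct maps are called faces and its inverse maps degeneracies, identities included.
\begin{enumerate}[label=(\roman*)]
\item For each $n$, the objects of degree $\leqslant n$ and the maps between them form finite sets. Being a face and being a degeneracy are decidable.
\item Every degeneracy has a section. Any two degeneracies $s,t$ with the same domain fit in a square $us=vt$ of degeneracies that every presheaf sends to a pullback.
\end{enumerate}
Condition (ii) is the elegance of \cite{BR}. For $\Delta$ it is \cite[Lemma 5.1.1]{H}.
\end{assumption}

\begin{notation}
We identify $a\in\Acal$ with its representable presheaf. A cell is \emph{degenerate} if it is $s^*y$ for a non-identity degeneracy $s$. The boundary $\partial a\subset a$ consists of the maps into $a$ that are not degeneracies, and $I$ is the set of the inclusions $\partial a\hookrightarrow a$. \emph{Cofibrations} are the maps in $I\cof$ and \emph{trivial fibrations} are the $I$-fibrations.

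An inclusion of presheaves is \emph{complemented} if it is levelwise so. A presheaf is \emph{finite} if it is levelwise finite and its cells above some degree are all degenerate. We write $\Ar$ for the arrow category of $\PA$, and $\Sq(j,f)$ for the set of maps $j\to f$ in $\Ar$.
\end{notation}

\begin{construction}\label{SOA}
Let $J$ be a set of complemented inclusions and $X\to Y$ a map. Put $X_0=X$. Form $X_{n+1}$ by attaching to $X_n$ one copy of $D$ for each $j\colon C\to D$ in $J$ and each square from $j$ to $X_n\to Y$. Let $X_\omega$ be the union. This gives a functorial factorization $X\to X_\omega\to Y$, in which each $X_n\subset X_\omega$ is complemented and
\begin{equation}\label{cells}
X_{n+1}(a)\cong X_n(a)\amalg\coprod_{j\colon C\to D}\Sq(j,X_n\to Y)\times\bigl(D(a)\setminus C(a)\bigr).
\end{equation}
If the domains in $J$ are finite, each map $C\to X_\omega$ lands in a least $X_n$, so $X_\omega\to Y$ is a $J$-fibration (see \cite[C.3]{H}). This applies to $I$. In particular we have a functorial cofibrant replacement $QX\to X$, which is a trivial fibration.
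\end{construction}

\begin{prop}\label{cofs}
\begin{enumerate}[label=(\arabic*)]
\item[]
\item A map $A\to B$ is a cofibration if and only if it is a complemented inclusion and degeneracy is decidable for the cells of $B$ outside $A$. It is then an $I$-cell complex, whose $n$-th step attaches the non-degenerate cells of degree $n$ outside $A$.
\item Subobjects and finite products of cofibrant objects are cofibrant. A complemented inclusion with cofibrant target is a cofibration. Corner-products of cofibrations are cofibrations.
\item Finite presheaves are cofibrant and closed under finite colimits. For $K$ finite, $\Hom(K,-)$ is obtained from evaluation functors by finite limits.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The argument is that of \cite[Proposition 5.1.4]{H}. The two conditions hold for $I$ and pass to coproducts, pushouts, $\N$-composites and retracts. Every cofibration is a retract of an $I$-cell complex, so it satisfies them.

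Conversely, assume the two conditions. Each cell outside $A$ is $s^*y$ with $s$ a degeneracy and $y$ non-degenerate, by induction on the degree. This expression is unique by \ref{EZ}(ii). Let $B_n$ be the subpresheaf formed by $A$ and the cells $s^*y$ with $y$ of degree $<n$. Uniqueness says that $B_{n+1}$ is obtained from $B_n$ by attaching $\partial a\hookrightarrow a$ once for each non-degenerate $y\in B(a)\setminus A(a)$ with $a$ of degree $n$.

(2) If a subobject contains $s^*y$ then it contains $y$, because $s$ has a section. So subobjects of cofibrant objects are cofibrant. In a cofibrant object, a cell $s^*y$ with $y$ non-degenerate is in the image of a degeneracy $t^*$ if and only if $s$ factors through $t$, which is decidable. A pair of cells is degenerate if and only if both are in the image of $t^*$ for one of finitely many non-identity degeneracies $t$. So binary products of cofibrant objects are cofibrant. The terminal object is cofibrant by (1), and the claim on complemented inclusions also follows from (1). Hence $I\cp I\subset I\cof$, and (\ref{JT}) gives the last claim.

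(3) Degeneracy is decided by a finite search in any levelwise finite presheaf, and closure under finite colimits is clear. By (1), a finite $K$ is built from $\emptyset$ by finitely many pushouts of maps $\partial a\hookrightarrow a$. Each $\partial a$ is finite, with non-degenerate cells of degree lower than that of $a$. We conclude by induction on the top degree.
\end{proof}

\begin{construction}\label{interval}
Factor $1\amalg1\to1$ as a cofibration $\partial_E=(0,1)\colon1\amalg1\to E$ followed by a trivial fibration. Lifting against $\partial_E\cp\partial_E$ gives a map $m\colon E\times E\to E$ with $m(t,0)=m(0,t)=0$ and $m(t,1)=m(1,t)=t$.
\end{construction}

\subsection{Smith's theorem without transfinite induction}

This subsection proves the following result, except for left properness, which is Proposition~\ref{proper}.

\begin{theorem}\label{smith}
Let $\W$ be a class of maps of $\PA$ such that:
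\begin{enumerate}[label=(\alph*)]
\item $\W$ satisfies $2$-out-of-$3$ and is closed under retracts.
\item $\W$ contains the trivial fibrations.
\item Among cofibrant objects, the cofibrations in $\W$ are closed under coproducts, pushouts and $\N$-composites.
\item For each $i\in I$ there is a set of maps $i\to w_\alpha$ in $\Ar$, with $w_\alpha\in\W$, such that every map $i\to f$ with $f\in\W$ factors through one of them.
\end{enumerate}
Then $\W$ and the cofibrations are part of a left proper Quillen model structure. It has a set of generating acyclic cofibrations with cofibrant domains, and Construction~\ref{SOA} for this set gives the (acyclic cofibration, fibration) factorization.
\end{theorem}

We first deal with objects that are not cofibrant. As in the second proof of \cite{GSS}, we transport information to them from cofibrant objects.

\begin{notation}\label{tilde}
Given a cofibrant replacement $\wt Y\to Y$ and a map $B\to Y$, put $\wt B=\wt Y\times_YB$. The map $\wt B\to B$ is a trivial fibration. So under (a) and (b), a map over $Y$ is in $\W$ if and only if its pullback is. If $B$ is cofibrant, or is a subobject of $Y$, then $\wt B$ is cofibrant, as a subobject of $\wt Y\times B$ or of $\wt Y$. Finally, $B\mapsto\wt B$ preserves colimits and complemented inclusions.
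\end{notation}

\begin{lemma}\label{celllemma}
Assume (a), (b) and (c). If $J\subset\W$ is a set of cofibrations between cofibrant objects, then every $J$-cell complex, with arbitrary domain, is in $\W$.
\end{lemma}

\begin{proof}
Let $Y=X\amalg_CD$, where $C\to D$ is a coproduct of maps in $J$. Pulling back a cofibrant replacement of $Y$ gives a pushout $\wt Y=\wt X\amalg_{\wt C}\wt D$ of cofibrant objects, in which $\wt C\to\wt D$ is a cofibration in $\W$. By (c), $\wt X\to\wt Y$ is in $\W$, hence so is $X\to Y$.

Now let $Y$ be the union of a chain $X_0\subset X_1\subset\cdots$ of such maps. The chain $(\wt X_n)$ consists of cofibrations in $\W$ between cofibrant objects, and (c) applies again.
\end{proof}

From now on we assume (a)--(d).

\begin{construction}\label{gens}
Let $i\colon K\to L$ be in $I$, and let $i\to w_\alpha$ be as in (d), with $w_\alpha\colon U\to V$. Factor $K\to U$ as a cofibration $K\to C$ followed by a trivial fibration. Then factor $C\amalg_KL\to V$ as a cofibration $C\amalg_KL\to D$ followed by a trivial fibration. The map $j\colon C\to D$ is a cofibration between cofibrant objects. It is in $\W$ by (a) and (b), and $i\to w_\alpha$ factors through it.

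Let $J_1$ be the set of these maps $j$. This step is Smith's, see \cite{Be}. By construction:
\begin{equation}\label{dense}
\text{every square from a map of $I$ to a map of $\W$ factors through a map of $J_1$.}
\end{equation}
We define
\[J=J_1\cup\{j\cp\partial_E\mid j\in J_1\}.\]
Each $j\cp\partial_E$ is a cofibration between cofibrant objects, and it is in $\W$. Indeed, the maps $C\to C\times E$ and $D\to D\times E$ at $0$ are sections of trivial fibrations, so they are in $\W$. The second one factors as a pushout of the first, followed by a pushout of $j$, followed by $j\cp\partial_E$. Now apply (c) and (a).
\end{construction}

\begin{prop}\label{omega}
For every map $X\to Y$, the map $X_\omega\to Y$ of Construction~\ref{SOA} for $J$ is a $J$-fibration.
\end{prop}

\begin{proof}
Put $Z=X_\omega$. Apply the construction again, to $Z\to Y$, obtaining $Z=Z_0\subset Z_1\subset\cdots\subset Z_\omega$. Every lifting problem of a map of $J$ against $Z\to Y$ has a solution in $Z_1$. So it suffices to construct a retraction $Z_\omega\to Z$ over $Y$.

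Let $P_n\subset X_n\times(Z_n)^E$ be the presheaf of pairs $(x,\gamma)$ such that $\gamma(0)=x$ and the image of $\gamma$ in $Y^E$ is a constant path. Define
\[\pi(x,\gamma)=x,\qquad q(x,\gamma)=\gamma(1),\]
and let $c\colon X_n\to P_n$ be given by constant paths. The $P_n$ form an increasing chain of subobjects of $Z\times(Z_\omega)^E$, with union $P$. The maps $\pi$, $q$ and $c$ extend to the unions and are maps over $Y$.

\medskip
\textbf{Claim 1:} $q\colon P_n\to Z_n$ is in $\W$.

The formula $H((x,\gamma),t)=(x,\gamma(m(-,t)))$ defines $H\colon P_n\times E\to P_n$, which is $c\pi$ at $0$ and the identity at $1$. Both inclusions $P_n\to P_n\times E$ are in $\W$, so $H$ and then $c\pi$ are in $\W$. Since $\pi c=\mathrm{id}$, the map $c$ is a retract of $c\pi$, so $c\in\W$. Finally $qc$ is the inclusion $X_n\subset Z\subset Z_n$, which is in $\W$ by Lemma~\ref{celllemma}.

\medskip
\textbf{Claim 2:} A lifting problem of a map of $I$ against $q\colon P_n\to Z_n$ has a solution with values in $P_{n+1}$.

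By Claim 1 and (\ref{dense}), we may replace the map of $I$ by some $j\colon C\to D$ in $J_1$. The problem then consists of maps
\[x\colon C\to X_n,\qquad h\colon C\times E\to Z_n,\qquad z\colon D\to Z_n,\]
with $h(-,0)=x$ and $h(-,1)=zj$. Regard $D$ as an object over $Y$ through $z$, and $D\times E$ through its projection to $D$. Then $x$, $h$ and $z$ are maps over $Y$.

By construction of $X_{n+1}$, the map $x$ extends to $x'\colon D\to X_{n+1}$ over $Y$. Since $X_{n+1}\subset Z_n$, the maps $x'$, $h$ and $z$ define a map over $Y$
\[D\times\{0\}\ \cup\ C\times E\ \cup\ D\times\{1\}\longrightarrow Z_n .\]
As $j\cp\partial_E\in J$, it extends to $h'\colon D\times E\to Z_{n+1}$ over $Y$. The pair $(x',h')$ is the required solution.

\medskip
We now construct a section $\sigma\colon Z_\omega\to P$ of $q$ that restricts to $c$ on $Z$. The inclusions $P_n\subset P$ need not be complemented. We therefore construct at the same time a function $\ell$ from the cells of $Z_\omega$ to $\N$, such that $\sigma(z)\in P_{\ell(z)}$. For $z$ in $Z$, let $\ell(z)$ be the least $n$ with $z\in X_n$.

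We extend along the filtration of the cofibration $Z\to Z_\omega$ given by Proposition~\ref{cofs}(1). Let $z\in Z_\omega(a)$ be a non-degenerate cell outside $Z$, and suppose $\sigma$ and $\ell$ are defined on the previous stage. Take the least $n$ such that $z\in Z_n$ and $n\geqslant\ell(d^*z)$ for each of the finitely many non-identity faces $d$ with target $a$. Then $\sigma$ sends the boundary of $z$ into $P_n$, and Claim 2 provides $\sigma(z)\in P_{n+1}$. Set $\ell=n+1$ on $z$ and on its degeneracies.

This defines $\sigma$, and $\pi\sigma\colon Z_\omega\to Z$ is a retraction over $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smith}]
Define the fibrations to be the $J$-fibrations. A trivial fibration is a fibration, since $J$ consists of cofibrations, and it is in $\W$ by (b). Conversely, a fibration in $\W$ is a trivial fibration by (\ref{dense}). This gives the first weak factorization system.

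By Proposition~\ref{omega} and Lemma~\ref{celllemma}, every map $f$ factors as $pj$, where $p$ is a fibration and $j$ is a $J$-cell complex lying in $\W$. If $f$ is a cofibration in $\W$, then $p\in\W$, so $p$ is a trivial fibration. Hence $f$ is a retract of $j$, and $f\in J\cof$. Conversely, if $f\in J\cof$, it is again a retract of $j$, so it is a cofibration in $\W$. This gives the second weak factorization system.
\end{proof}

\subsection{Left properness}

We use two standard facts about model categories \cite[Lemma 5.2.6, Corollary 5.1.6]{Ho}. A levelwise equivalence between diagrams of cofibrant objects induces an equivalence on colimits if the diagrams are spans whose first leg is a cofibration, or if they are $\N$-chains of cofibrations. The proofs only iterate factorizations and liftings along $\N$, so they hold in our framework.

\begin{prop}\label{proper}
The model structure of Theorem~\ref{smith} is left proper.
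\end{prop}

\begin{proof}
Let $g\colon B\to B'$ be the pushout of an equivalence $A\to A'$ along a cofibration $A\to B$. By Proposition~\ref{cofs}(1), $B$ is the union of a chain with $B_0=A$ and $B_{n+1}=B_n\amalg_{K_n}L_n$, where $K_n\to L_n$ is a cofibration between cofibrant objects. The object $B'$ has a filtration $(B'_n)$ starting at $A'$, with the same $K_n\to L_n$.

Lift $g$ to a map $\wt B\to\wt B'$ between cofibrant replacements, and pull back both filtrations as in \ref{tilde}. All the resulting objects are cofibrant. By $2$-out-of-$3$, the comparison maps between the two pullbacks of $K_n$, between those of $L_n$, and from $\wt B_0$ to $\wt B'_0$ are equivalences. The first fact and induction show that each $\wt B_n\to\wt B'_n$ is an equivalence. The second shows that $\wt B\to\wt B'$ is one. Hence $g$ is an equivalence.
\end{proof}

\section{Extension of weak model structures}\label{sec:ext}

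\subsection{Solution sets}

We now verify condition (d) for classes that are defined by finitary operations. The following notion is a finitary case of familial representability \cite{CJ}.

\begin{definition}
A functor $\Ar\to\mathrm{Set}$ is \emph{familial} if it is given with an isomorphism to a functor $\coprod_{s\in S}\Hom(l_s,-)$, where $S$ is a set and each $l_s$ is a map between finite presheaves. A functor $\Phi\colon\Ar\to\PA$ is familial if each $\Phi(-)(a)$ is.
\end{definition}

\begin{lemma}\label{fam}
\begin{enumerate}[label=(\arabic*)]
\item[]
\item Familial functors $\Ar\to\mathrm{Set}$ preserve colimits of $\N$-chains. They are closed under coproducts and finite limits.
\item Let $\Phi\to\Psi$ be a natural transformation between familial functors $\Ar\to\PA$, and let $J_0$ be a set of cofibrations between finite presheaves. Then the functor $\Phi_\omega$ obtained from Construction~\ref{SOA} for $J_0$ is familial.
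\end{enumerate}
\end{lemma}

\begin{proof}
(1) Preservation of colimits follows from Proposition~\ref{cofs}(3). The cases of coproducts and of the terminal functor are clear. By the Yoneda lemma, a natural transformation between familial functors is a map of index sets together with maps, in the opposite direction, between the representing objects. A pullback is therefore indexed by the pullback of the index sets, and represented by pushouts of the representing objects.

(2) If $\Phi_n$ is familial, then so is
\[\Sq(j,\Phi_n\to\Psi)=\Hom(C,\Phi_n)\times_{\Hom(C,\Psi)}\Hom(D,\Psi)\]
for each $j\colon C\to D$ in $J_0$, by (1) and Proposition~\ref{cofs}(3). Formula (\ref{cells}) then expresses $\Phi_{n+1}(-)(a)$, and finally $\Phi_\omega(-)(a)$, as a coproduct of familial functors.
\end{proof}

\begin{prop}\label{solution}
Let $\pi\colon\Lambda\to\Pi$ be a natural transformation between familial functors $\Ar\to\mathrm{Set}$, and let $e_0\in\Ar$. There is a set of maps $e_0\to e_\alpha$, each given with a section of $\pi_{e_\alpha}$, with the following property. Every map $e_0\to f$, given with a section of $\pi_f$, factors through one of them.
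\end{prop}

\begin{proof}
Write $\Lambda=\coprod_{s\in S}\Hom(l_s,-)$ and $\Pi=\coprod_{t\in T}\Hom(p_t,-)$. Then $\pi$ is given by a function $\theta\colon S\to T$ and maps $p_{\theta s}\to l_s$.

Call $\tau\colon\Pi(e)\to S$ a \emph{shape function} on $e$ if each $x\in\Pi(e)$ lies in the summand $\theta\tau(x)$. Given $\tau$, let $e^\tau$ be obtained from $e$ by attaching, for each $x$, a copy of $l_{\tau x}$ along $x\colon p_{\theta\tau x}\to e$. These copies define a function $\rho\colon\Pi(e)\to\Lambda(e^\tau)$ such that $\pi\rho$ is the map induced by $e\to e^\tau$.

We define by recursion the \emph{admissible} sequences $(\tau_0,\dots,\tau_{n-1})$. Each determines a chain $e_0\to\dots\to e_n$ and functions $\rho_k\colon\Pi(e_k)\to\Lambda(e_{k+1})$ for $k<n$. The next term $\tau_n$ may be any shape function on $e_n$ such that $\tau_n(\bar x)=\tau_{n-1}(x)$, where $\bar x\in\Pi(e_n)$ is the image of $x\in\Pi(e_{n-1})$. For each such $x$, the elements $\rho(\bar x)$ and $\rho_{n-1}(x)$ give two maps $l_{\tau_{n-1}x}\rightrightarrows e_n^{\tau_n}$. Let $e_{n+1}$ be the joint coequalizer of these pairs, and let $\rho_n$ be induced by $\rho$. For $n=0$ there is no condition and nothing to coequalize. (The identification of repeated solutions is borrowed from Garner's small object argument \cite{Ga}.)

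By exponentiation and replacement, the admissible sequences of length $n$ form a set. Hence so do the infinite admissible sequences $\alpha$. For each $\alpha$, let $e_\alpha$ be the colimit of the $e_n$. The $\rho_n$ are compatible with the transition maps, and $\Pi$ and $\Lambda$ preserve this colimit. So the $\rho_n$ induce a section of $\pi_{e_\alpha}$.

Now let $u_0\colon e_0\to f$ be given, together with a section $\sigma$ of $\pi_f$. We construct $\tau_n$ and $u_{n+1}\colon e_{n+1}\to f$ recursively, in such a way that
\[\Lambda(u_{n+1})\circ\rho_n=\sigma\circ\Pi(u_n).\]
Let $\tau_n(x)$ be the summand containing $\sigma(\Pi(u_n)x)$. Extend $u_n$ to $e_n^{\tau_n}$ by using this element as the map on the copy of $l_{\tau_nx}$. This agrees with the attaching map, because $\pi\sigma=\mathrm{id}$. Since $\Pi(u_n)\bar x=\Pi(u_{n-1})x$, the function $\tau_n$ is admissible and the extension descends to $e_{n+1}$. Passing to the colimit gives $e_\alpha\to f$.
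\end{proof}

\subsection{The extension theorem}

Let $J_0$ be a set of cofibrations between finite presheaves. Suppose that the cofibrations and the $J_0$-fibrations form a weak model structure on $\PA$. We use the following facts \cite[Theorem 2.2.6, Definition 2.2.7, Proposition 2.2.10]{H}. There is a class of \emph{equivalences} between objects that are fibrant or cofibrant, and:
\begin{itemize}[noitemsep]
\item it satisfies $2$-out-of-$3$ and is closed under retracts;
\item a cofibration between cofibrant objects is an equivalence if and only if it has the left lifting property against $J_0$-fibrations between fibrant objects;
\item a $J_0$-fibration between fibrant objects is an equivalence if and only if it is a trivial fibration.
\end{itemize}

\begin{theorem}\label{main}
For such a weak model structure, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item Every trivial fibration between cofibrant objects is an equivalence.
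\item There is a Quillen model structure on $\PA$ with the same cofibrations, the same fibrant objects, the same fibrations between fibrant objects, and the same equivalences between objects that are fibrant or cofibrant.
\end{enumerate}
The model structure can then be taken left proper and cofibrantly generated, with generators that have cofibrant domains.
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). Assume (i), and let $\W$ be the class of maps $f$ such that $Qf$ is an equivalence. The map $QX\to X$ is an equivalence when $X$ is fibrant, and also, by (i), when $X$ is cofibrant. So $\W$ extends the given class of equivalences. We check the conditions of Theorem~\ref{smith}.

Condition (a) follows from the functoriality of $Q$. Condition (c) follows from the description of the cofibrations in question by a lifting property.

For (b), let $p\colon X\to Y$ be a trivial fibration. The object $M=QX\times_YQY$ is cofibrant by Proposition~\ref{cofs}(2). Both of its projections are trivial fibrations, hence equivalences by (i). The map $(\mathrm{id},Qp)\colon QX\to M$ is a section of the first projection, so it is an equivalence. Therefore $Qp$ is one.

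For (d), let $f\colon X\to Y$ be any map. Apply Construction~\ref{SOA} for $J_0$ to $Y\to1$, obtaining $Y\to Y'$. Apply it again to $X\to Y'$, obtaining $X\to X'$ and a $J_0$-fibration $Gf\colon X'\to Y'$ between fibrant objects. By Lemma~\ref{celllemma}, the maps $X\to X'$ and $Y\to Y'$ are in $\W$. Hence
\[f\in\W\iff Gf\text{ is a trivial fibration.}\]
The domain and codomain functors $\Ar\to\PA$ are familial, since their values at $a$ are represented by $\mathrm{id}_a$ and $\emptyset\to a$. By Lemma~\ref{fam}, so are $f\mapsto Y'$ and $f\mapsto X'$, and so are
\[\Lambda(f)=\coprod_{(K\to L)\in I}\Hom(L,X'),\qquad\Pi(f)=\coprod_{i\in I}\Sq(i,Gf).\]
Let $\pi\colon\Lambda\to\Pi$ send a diagonal to the square that it solves. A section of $\pi_f$ is exactly a structure of trivial fibration on $Gf$. So Proposition~\ref{solution} with $e_0=i$ gives (d).

Theorem~\ref{smith} now provides a model structure with a generating set $J$. Its fibrations are $J_0$-fibrations, since $J_0$ consists of cofibrations in $\W$. Conversely, $J$ consists of cofibrations between cofibrant objects that are equivalences, so every $J_0$-fibration between $J_0$-fibrant objects is a $J$-fibration. In particular the fibrant objects agree.
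\end{proof}

\begin{remark}
Condition (i) is not automatic. It fails for semi-simplicial sets \cite[Remark 5.5.7]{H}.
\end{remark}

\subsection{A Cisinski type theorem}

\begin{theorem}\label{cisinski}
Assume that finite presheaves on $\Acal$ are closed under finite products. Let $1\amalg1\to T$ be a cofibration with $T$ finite. Let $S$ be any set of cofibrations between finite presheaves that contains both endpoints $1\to T$, and put $J_0=S\cp I$.

Then $\PA$ has a left proper, cartesian, cofibrantly generated Quillen model structure with the cofibrations of Proposition~\ref{cofs}. Its fibrant objects, and the fibrations between them, are defined by the right lifting property against $J_0$.
\end{theorem}

\begin{proof}
The set $J_0$ consists of cofibrations between finite presheaves. By (\ref{JT}), $s\cp i\in J_0\cof$ for every $s\in S$ and every cofibration $i$. It follows that $S\subset J_0\cof$ and, by associativity, that $J_0\cp I\subset J_0\cof$.

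We apply \cite[Theorem 3.2]{H} to the cartesian product. It gives a weak model structure provided that $I$ and $J_0$ generate weak factorization systems, $J_0\subset I\cof$, $I\cp I\subset I\cof$, $I\cp J_0\subset J_0\cof$, the object $1$ is cofibrant, and there is a cofibration $1\amalg1\to T$ whose first leg is in $J_0\cof$. All these conditions have been checked.

Let $p\colon X\to Y$ be a trivial fibration between cofibrant objects. It has a section $\sigma$, and lifting gives a map $H\colon X\times T\to X$ whose ends are $\sigma p$ and the identity. Both inclusions $X\to X\times T$ are in $J_0\cof$, so they are equivalences. Hence $H$ and $\sigma p$ are equivalences, and so is the retract $p$ of $\sigma p$. Thus Theorem~\ref{main} applies.

It remains to prove cartesianness. Let $j$ be a generating acyclic cofibration, let $i\colon K\to L$ be in $I$, and let $U\to V$ be a fibration between fibrant objects. Since $J_0\cp(I\cof)\subset J_0\cof$, the map $U^L\to U^K\times_{V^K}V^L$ is a fibration between fibrant objects, and so $j$ lifts against it. By adjunction, $j\cp i$ lifts against $U\to V$. As $j\cp i$ is a cofibration between cofibrant objects, it is an equivalence. We conclude by (\ref{JT}).
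\end{proof}

\section{Simplicial examples}\label{sec:ex}

\subsection{The Joyal model structure}

A quasi-category is a simplicial set $X$ with chosen fillers for inner horns. Filling horns of dimension $2$ and $3$ gives its homotopy category $hX$ as in \cite[\S1.2.3]{L}. We regard it as a setoid-category \cite[Appendix A]{H}. A ``triangle $gf=k$'' is a $2$-cell with $d_2=f$, $d_0=g$ and $d_1=k$, and we write $1$ for a degenerate edge. Such a triangle exists exactly when the equation holds in $hX$. An edge is \emph{invertible} if it is so in $hX$.

Let $T$ have two vertices $0,1$, three edges $a\colon0\to1$ and $b,b'\colon1\to0$, and two triangles $ba=1$ and $ab'=1$. An edge of a quasi-category is invertible if and only if it is the image of $a$ under a map from $T$.

\begin{theorem}\label{joyal}
There is a left proper, cartesian, cofibrantly generated Quillen model structure on simplicial sets such that:
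\begin{itemize}[noitemsep]
\item The cofibrations are those of Proposition~\ref{cofs}.
\item The fibrant objects are the quasi-categories.
\item The fibrations between quasi-categories are the inner fibrations with the right lifting property against both endpoints $\Delta[0]\to T$.
\end{itemize}
\end{theorem}

A model structure is determined by its cofibrations and fibrant objects, so classically this is Joyal's model structure.

\begin{proof}
Apply Theorem~\ref{cisinski}, with $S$ consisting of the inner horn inclusions and the two endpoints of $T$. Write $\partial[n]$ for $\partial\Delta[n]\hookrightarrow\Delta[n]$. We must show that an inner fibration between quasi-categories lifts against $s\cp\partial[n]$ for all $s\in S$ and $n\geqslant1$. The case $n=0$ is the stated condition on fibrations, and a map to $\Delta[0]$ always lifts against the endpoints of $T$.

Let $\lambda$ be the inclusion $\Lambda^1[2]\hookrightarrow\Delta[2]$. By \cite[Lemma 5.3.7(5),(6)]{H}, which follows \cite[2.3.2.1]{L}, each inner horn $s$ is a retract of $\lambda\cp s$, and each $\lambda\cp\partial[n]$ is built from pushouts of inner horns. With (\ref{JT}), this settles the case where $s$ is an inner horn. The case where $s$ is an endpoint of $T$ is Proposition~\ref{pointwise}.
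\end{proof}

\subsection{Finite generators do not suffice}

\begin{theorem}\label{nofinite}
In the model structure of Theorem~\ref{joyal} there is a chain $X_0\subset X_1\subset\cdots\subset Y$ of complemented inclusions with the following properties. Each $X_N\to Y$ is a fibration, while $\bigcup X_N\to Y$ is an acyclic cofibration that is not surjective on vertices.

Consequently, no set of acyclic cofibrations with finite domains generates the acyclic cofibrations.
\end{theorem}

\begin{proof}
The consequence follows from the first assertion. Indeed, $\bigcup X_N\to Y$ lifts against every acyclic cofibration with finite domain. If such maps generated, it would be a trivial fibration, and hence surjective on vertices.

Let $Y$ have vertices $v_n,w_n$ for $n\in\N$, and non-degenerate edges
\begin{gather*}
s_n\colon w_n\to w_{n+1},\quad r_n\colon w_{n+1}\to w_n,\quad a_n\colon w_n\to v_n,\quad b_n,g_n\colon v_n\to w_n,\\
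e_n\colon v_{n+1}\to w_n,\quad d_n\colon v_{n+1}\to v_n,\quad h_n\colon w_n\to v_{n+1},\quad c_n\colon v_n\to v_{n+1}.
\end{gather*}
Its other non-degenerate cells are the triangles
\begin{gather*}
r_ns_n=1,\qquad b_na_n=1,\qquad r_nb_{n+1}=e_n,\qquad a_ne_n=d_n,\\
a_{n+1}s_n=h_n,\qquad h_ng_n=c_n,\qquad d_nc_n=1 .
\end{gather*}
These relations make $a_n$ invertible, but only by an argument that passes through $v_{n+1}$. Let $X_N$ be the full subcomplex on $w_0,\dots,w_{N-1}$, and let $X=\bigcup X_N$. All these objects are cofibrant, and all the inclusions are complemented.

\medskip
\textbf{Claim 1:} $X\to Y$ is an equivalence.

Form $Y^+$ by adding, for each $n$, an edge $k_n$, triangles $d_nh_n=k_n$ and $k_ng_n=1$, and a $3$-cell $\sigma_n$ with vertices $(v_n,w_n,v_{n+1},v_n)$. The faces of $\sigma_n$ are these two triangles together with $h_ng_n=c_n$ and $d_nc_n=1$. This amounts to filling a horn $\Lambda^1[2]$ and then a horn $\Lambda^2[3]$, so $Y\to Y^+$ is an equivalence. It now suffices to solve any lifting problem of $X\to Y^+$ against a fibration $U\to V$ between quasi-categories.

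In $hV$ we have
\begin{equation}\label{calc}
k_n=d_nh_n=a_nr_nb_{n+1}a_{n+1}s_n=a_n .
\end{equation}
So $a_n$ has the left inverse $b_n$ and the right inverse $g_n$. We lift the cells outside $X$ in the following order, for all $n$ at once.
\begin{enumerate}[noitemsep]
\item Lift $v_n$ and $a_n$, with $a_n$ invertible in $U$, using $\{0\}\to T$.
\item Lift $b_n$ and the triangle $b_na_n=1$, using Lemma~\ref{outer} for $\Lambda^0[2]$.
\item Lift $e_n$, $d_n$, $h_n$ and $k_n$ with their defining triangles, using inner horns. Now (\ref{calc}) holds in $hU$, so $k_n$ is invertible in $U$.
\item Lift $g_n$ and the triangle $k_ng_n=1$, using Lemma~\ref{outer} for $\Lambda^2[2]$.
\item Lift $c_n$ and the triangle $h_ng_n=c_n$, using $\Lambda^1[2]$.
\item Lift $\sigma_n$ and the triangle $d_nc_n=1$, using $\Lambda^1[3]$.
\end{enumerate}

\textbf{Claim 2:} Let $Y'\subset Y$ be a full subcomplex and $R$ a complemented set of its vertices. Suppose that every triangle of $Y'$ with first and last vertex in $R$ has its middle vertex in $R$. Let $Y''$ be the full subcomplex on the vertices of $Y'$ outside $R$. Then $Y''\to Y'$ is a fibration.

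Let $B$ be the nerve of the category formed by the sets $\{0\}$ and $\{0,1\}$ and all maps between them. These two sets are not isomorphic, so the vertex $\{0\}\colon\Delta[0]\to B$ is a fibration by Theorem~\ref{joyal}. Define $Y'\to B$ as follows. Vertices in $R$ go to $\{0,1\}$, and the others go to $\{0\}$. Edges with both ends in $R$ go to the identity, and the others go to the constant map with value $0$. The hypothesis ensures that all triangles commute. The map $Y''\to Y'$ is the pullback of the vertex $\{0\}$, which proves the claim.

\medskip
In each of the seven triangles, the index of the middle vertex is at least the minimum of the indices of the two ends. So Claim 2 allows us to remove from $Y$ all the $v_n$ and $w_n$ with $n\geqslant N$. It then allows us to remove $v_{N-1},\dots,v_0$, one at a time. Indeed, the only non-degenerate triangle from $v_k$ to itself is $d_kc_k=1$, and it disappeared with $v_{k+1}$. Thus $X_N\to Y$ is a finite composite of fibrations.
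\end{proof}

\subsection{Marked and complicial examples}

\begin{example}
Let $t\Delta$ be the full subcategory of stratified simplicial sets on the objects $\Delta[n]$, for $n\geqslant0$, and $\Delta[n]_t$, for $n\geqslant1$ (see \cite{OR}). Give $\Delta[0]$ degree $0$. For $n\geqslant1$, give $\Delta[n]$ degree $2n-1$ and $\Delta[n]_t$ degree $2n$. The faces are the monomorphisms. The non-identity degeneracies are the surjections onto some $\Delta[k]$ of strictly smaller dimension.

Condition \ref{EZ}(ii) reduces to the case of $\Delta$ by precomposing with $\Delta[n]\to\Delta[n]_t$. Products of representables are stratified sets with finitely many non-degenerate cells. So Theorem~\ref{cisinski} applies with $T=\Delta[1]_t$.

Take for $S$ the complicial horn inclusions and thinness extensions \cite[Construction 5.4.5]{H}, with or without the triviality and saturation extensions of \cite{OR}. Each choice gives a constructive Quillen model structure on $\widehat{t\Delta}$. Classically, the $n$-trivial saturated case is the model structure of \cite[Theorem B]{OR}. The existence proof does not use Verity's corner-product lemma, which is admitted in \cite[Proposition 5.4.7]{H}. That lemma serves only to replace $S\cp I$ by $S$ in the description of the fibrant objects, and I make no claim about its constructivity.

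In the same way, the full subcategory of $t\Delta$ on the $\Delta[n]$ and $\Delta[1]_t$, with the generators of \cite[Construction 5.3.3]{H}, gives a presheaf form of the Joyal--Lurie model structure.
\end{example}

\begin{remark}
If thin cells are required to form a subset, then making a family of cells thin is not a complemented inclusion. Formula (\ref{cells}) fails, and with it our construction of solution sets. This is why the subset versions are not covered.
\end{remark}

\appendix
\section{Outer horns}\label{app}

\subsection{Lifting along invertible edges}

The results of this appendix are classical and due to Joyal \cite{J}. We give the usual proofs in a form where every choice is explicit. Throughout, $p\colon X\to Y$ is an inner fibration between quasi-categories.

\begin{lemma}\label{outer}
For $n\geqslant2$, a lifting problem of $\Lambda^0[n]\hookrightarrow\Delta[n]$ against $p$ has a solution if the edge $\{0,1\}$ is invertible in $X$. Dually for $\Lambda^n[n]$ and the edge $\{n-1,n\}$.
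\end{lemma}

\begin{proof}
Let $q\colon U\to V$ be a right fibration between quasi-categories. We make two observations.

First, $q$ reflects invertibility. If $qf$ is invertible, choose a triangle $(qf)g_0=1$ and lift it, using $\Lambda^2[2]$, to a triangle $fg=1$. As $qg=g_0$ is invertible, the same argument gives $g$ a right inverse. So $g$ is invertible, and hence so is $f$.

Second, an invertible edge $f\colon qu\to v$ lifts to an edge with source $u$. Choose a triangle $gf=1$, lift $g$ to an edge with target $u$, and then lift the triangle using $\Lambda^2[2]$.

Now $\Lambda^0[n]=\{0\}\star\Delta[n-2]\,\cup\,\Delta[1]\star\partial\Delta[n-2]$. So the problem transposes to a lifting problem of $\{0\}\hookrightarrow\Delta[1]$ against
\[X_{/\Delta[n-2]}\longrightarrow V=X_{/\partial\Delta[n-2]}\times_{Y_{/\partial\Delta[n-2]}}Y_{/\Delta[n-2]} .\]
This map and the projection $V\to X$ are right fibrations. Indeed, for $0<k\leqslant m$, the corner-join of $\Lambda^k[m]\hookrightarrow\Delta[m]$ with $\partial[l]$ is the inner horn $\Lambda^k[m+l+1]\hookrightarrow\Delta[m+l+1]$. The edge to be lifted is invertible in $V$ by the first observation, and it lifts by the second.
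\end{proof}

\begin{prop}\label{pointwise}
For $\epsilon\in\{0,1\}$ and $n\geqslant1$, the map $p$ has the right lifting property against $(\{\epsilon\}\to T)\cp\partial[n]$.
\end{prop}

\begin{proof}
Let $\iota$ be the inclusion $\{0\}\hookrightarrow\Delta[1]$. The map $\iota\cp\partial[n]$ is obtained by attaching the simplices
\[\bigl((0,0),\dots,(0,k),(1,k),\dots,(1,n)\bigr)\]
along $\Lambda^k[n+1]$, for $k=n,\dots,0$. Only the last of these horns is outer, and its first edge is $\Delta[1]\times\{0\}$. By Lemma~\ref{outer} and induction on cells, we obtain:

\medskip
$(*)$ Let $i\colon K\to L$ be a cofibration between finite simplicial sets that is bijective on vertices. A lifting problem of $\iota\cp i$ against $p$ has a solution if every edge $\Delta[1]\times\{v\}$ is invertible in $X$.

\medskip
The horn $\mu\colon\Lambda^0[2]\hookrightarrow\Delta[2]$ is a retract of $\iota\cp\mu$. The section is $j\mapsto(1,j)$, and the retraction sends $(0,1)$ to $0$ and every other $(t,j)$ to $j$. This retraction sends each $\Delta[1]\times\{j\}$ to a degenerate edge or to $\{0,1\}$. Apply $(*)$ to $i=\mu\cp\partial[n]$. It follows that a lifting problem of $\mu\cp\partial[n]$ against $p$ has a solution if every edge $\{0,1\}\times\{v\}$ is invertible in $X$. The dual statements hold for $\{1\}\hookrightarrow\Delta[1]$ and $\Lambda^2[2]$.

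Finally, $\{\epsilon\}\to T$ is a composite of pushouts of $\{\epsilon\}\hookrightarrow\Delta[1]$, of $\Lambda^0[2]\hookrightarrow\Delta[2]$ and of $\Lambda^2[2]\hookrightarrow\Delta[2]$, and in each case the distinguished edge is $a$. As $n\geqslant1$, the domain of $(\{\epsilon\}\to T)\cp\partial[n]$ contains $T\times\{v\}$ for each vertex $v$ of $\Delta[n]$. So in any lifting problem the edges $a\times\{v\}$ are invertible in $X$, and the three steps can be solved in turn.
\end{proof}

\end{document}
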